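\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{Strategy-Proof Assignments and the Value of Endogenous School Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much a planner gains from priorities that depend on submitted rankings when truthful reporting must be optimal for every utility function. We solve her problem, up to a vanishing error, in many-school economies whose choice sets have few short cycles, as random choice sets do. She can act as if she observed each student's choice set, provided that everyone who ranks a given school first is admitted with the same probability. We then determine the largest possible gain over deferred acceptance. If payoffs are aligned with preferences and a strategy-proof rule attains $V$, deferred acceptance with a single lottery attains at least $V^2/2$. In some economies no system of exogenous priorities does appreciably better. A strategy-proof rule may thus place almost all students in their top $K$ schools while every lottery over deterministic strategy-proof mechanisms places about half. For first choices, the sharp order is $V^{3/2}$. These gains are achieved by priorities that never penalize a student for moving a school up her list.
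\end{abstract}

\section{Introduction}

We study what a school district can achieve when priorities may depend on submitted rankings and the mechanism must be strategy-proof. Districts often wish to reward applicants who rank a school highly. The Boston and Taiwan mechanisms do so, and both are manipulable. A series of impossibility theorems suggests that a district that wants truthful reports should keep deferred acceptance (DA) with exogenous priorities.

Echenique and Pereyra (2026) reopen the question by treating it as an optimal design problem. They show that DA with multiple tie-breaking is rarely optimal, and they find the best cutoff adjustments, within natural classes, for two schools. Their incentive constraints assume that the planner knows the cardinal utility behind each ranking. Three questions remain. Does a gain survive when utilities are unknown? What is the optimum when there are many schools? How large can the gain be?

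We keep their continuum of students and their general planner payoffs, but we require truthful reporting to be optimal for every utility function and against every report. Students belong to unobserved groups. Each group has a choice set, such as the schools within reach of a neighborhood, and preferences within the choice set are arbitrary.

\textit{Our main result solves the planner's problem when choice sets have few short cycles. The planner may design a separate strategy-proof rule for each group, as if groups were observable. The only link between the rules is that they must admit a school's first-choice applicants with the same probability.} If there is no cycle through $g$ or fewer groups, the error is $O(\ln g/g)$, whatever the number of schools, the lengths of the lists, the capacities, and the payoffs (Theorem~\ref{thm:local}). A linear program with $2^n$ variables, where $n$ is the number of schools, is replaced by one with a single linking variable per school. If choice sets overlap little and each school carries a small probability, even these links can be dropped (Theorem~\ref{thm:free}).

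The key ingredient is a gluing lemma. A strategy-proof rule is a submodular function on sets of schools, and we show how to extend functions prescribed on the choice sets to a single function on all sets. Exogenous priorities generate only coverage functions, which have no comparable extension property.

This difference lets us measure the value of endogenous priorities. \textit{For payoffs in $[0,1]$ that are aligned with preferences, the supremum of the gain over the best exogenous priorities is exactly one half} (Theorem~\ref{thm:value}). The same number is the worst-case gap between the unconstrained optimum and DA with single tie-breaking (DA-STB). In the worst case, therefore, the whole loss of DA is due to exogenous priorities and none of it to incentives. For a planner who counts first choices, the ratio between the two values is unbounded, and we find its sharp order.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets up the model, and Section~\ref{sec:rules} describes the rules that we compare. Section~\ref{sec:local} solves the planner's problem. Section~\ref{sec:value} measures the gain over DA. Section~\ref{sec:impl} treats capacities and finite markets, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

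\section{Literature Review}\label{sec:lit}

The closest paper is Echenique and Pereyra (2026). With many schools, they obtain a cutoff representation of any feasible assignment and a sparse approximation of the optimum. Our incentive requirement implies theirs for every choice of utilities, so the rules that we construct are also admissible in their problem.

Dur, Pathak, Song, and S\"onmez (2022) show that rank-based score deductions are manipulable. Ayoade and P\'apai (2023) and Eguchi (2026) give conditions under which DA is the only strategy-proof rule that is stable with respect to rank-dependent priorities. These results require truthfulness for fixed underlying priorities. Here students report before lottery numbers are drawn. Our monotonicity notion also differs from Eguchi's: it compares the sets of schools listed above a given school, where his compares numerical ranks.

A second strand optimizes over mechanisms in large markets. Ashlagi and Shi (2016) use the polymatroid description of ordinal incentive compatibility, which has roots in Gibbard (1977). They show that full support and ordinal efficiency force a single lottery with cutoffs; see also Liu and Pycia (2016). Shi (2022) optimizes over priority-based mechanisms, which act through random budget sets. Theorem~\ref{thm:value} gives the worst-case cost of that restriction. Pycia and \"Unver (2015) show that a strategy-proof random mechanism need not be a lottery over deterministic ones. We find how much welfare this distinction can be worth in a large assignment market. Our bound $V^2/2$ for DA-STB adapts an argument of Bhalgat, Chakrabarty, and Khanna (2011). What is new in that part of the theorem is that it is tight against strategy-proof rules, for all exogenous priorities.

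Finally, our methods draw on combinatorics. Gluing two submodular functions along one element is a known operation (Lov\'asz, 2023). Subtracting deficits on nearly disjoint sets and then truncating is the idea behind the matroids of Balcan and Harvey (2011). Lemma~\ref{lem:glue} adapts their idea to weighted schools and arbitrary local functions. Short cycles are removed as in Erd\H{o}s (1959). Short random lists are standard in matching theory (Immorlica and Mahdian, 2005), although in our model each list is shared by a positive mass of students.

\section{The Model}\label{sec:model}

There is a set $S$ of $n$ schools with capacities $q_j\ge0$, and a unit mass of students. For a vector $z$ and a set $U$, write $z(U)=\sum_{j\in U}z_j$. For a set function $f$, write $f(j\mid U)=f(U\cup\{j\})-f(U)$.

\paragraph{Students.} A \emph{list} $\ell$ is an ordered subset of $S$. It ranks the acceptable schools, and all other schools are worse than being unmatched. Let $U_\ell(j)$ be the set of schools above $j$ in $\ell$. There is a finite set $I$ of types. Type $i$ has mass $\eta_i>0$ and list $\ell_i$, and we abbreviate $U_i=U_{\ell_i}$. The planner knows the distribution of types, but not the type of any student.

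\paragraph{Planner payoffs.} Assigning type $i$ to $j\in\ell_i$ yields $v_i(j)\in[0,1]$, and leaving a student unmatched yields zero. Payoffs are \emph{aligned} if each $v_i$ is nonincreasing along $\ell_i$. Examples are the share of first choices and the share of top-$K$ assignments.

\paragraph{Assignments.} An assignment $p$ gives type $i$ probabilities $p_i(j)$, for $j\in\ell_i$, that sum to at most one. Its enrollments are $y_j=\sum_i\eta_ip_i(j)$, and it is \emph{feasible} if $y\le q$. Its payoff is $V(p)=\sum_{i,j}\eta_iv_i(j)p_i(j)$. The \emph{shortfall} of $p'$ from $p$ is
\[
\Delta(p,p')=\sum_{i,j}\eta_i\bigl(p_i(j)-p'_i(j)\bigr)_+ .
\]
Shortfalls satisfy the triangle inequality, and $V(p')\ge V(p)-\Delta(p,p')$.

\paragraph{The planner's problem.} A \emph{rule} specifies, for every possible list $\ell$, a lottery $p_\ell$ over the schools in $\ell$ and being unmatched. It is \emph{strategy-proof} if
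\[
p_\ell(U)\ge p_{\ell'}(U)\qquad\text{for all lists $\ell,\ell'$ and every initial segment $U$ of $\ell$.}
\]
Equivalently, truthful reporting maximizes expected utility for every utility representation. A rule is feasible if its assignment under truthful reporting is feasible. Let $V^{SP}$ be the largest payoff of a feasible strategy-proof rule. Let $V^{FB}$ be the largest payoff of a feasible assignment.

Our error terms use the increasing continuous function
\[
\psi(\epsilon)=\int_0^1\min\{1,\epsilon/u\}\,du ,
\]
which equals $\epsilon(1+\ln(1/\epsilon))$ for $0<\epsilon\le1$ and equals one for $\epsilon\geq 1$.

\section{Strategy-Proof Priorities}\label{sec:rules}

A \emph{polymatroid} on $L\subseteq S$ is a nondecreasing submodular function $f:2^L\to\mathbb R$ with $f(\emptyset)=0$. A \emph{menu} is a polymatroid with values in $[0,1]$. It offers a student with list $\ell\subseteq L$ the lottery
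\begin{equation}\label{eq:greedy}
p_\ell(j)=f\bigl(j\mid U_\ell(j)\bigr),\qquad j\in\ell .
\end{equation}
Thus $f(U)$ is her chance of a seat in $U$ if she puts the schools of $U$ first. The following fact is known, and we include its short proof.

\begin{lemma}\label{lem:menu}
A rule is strategy-proof if and only if it is given by \eqref{eq:greedy} for a menu $f$ on $S$.
\end{lemma}

\subsection{Exogenous priorities}

Under DA in the continuum, a student receives her favorite school among those whose cutoffs she meets (Azevedo and Leshno, 2016). Suppose that her priority scores are drawn independently of her type and report, with any correlation across schools. She then chooses from a random budget set $B\subseteq S$, and the menu is $f(U)=\Pr(B\cap U\ne\emptyset)$. We call every menu of this form \emph{exogenous}. Let $V^{EX}$ be the largest payoff of a feasible exogenous menu.

DA-STB is the case in which the student draws $\tau$ uniformly from $[0,1]$ and $B=\{j:\tau<\tau_j\}$. The thresholds $\tau_j\in[0,1]$ clear the market: $y_j\le q_j$, with equality if $\tau_j<1$. Writing $V^{STB}$ for its payoff, we have
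\[
V^{STB}\le V^{EX}\le V^{SP}\le V^{FB}.
\]

\subsection{Monotone endogenous priorities}

Now let each student draw independent uniform numbers $(\omega_j)_{j\in S}$. If she lists the set $U$ above $j$, she is eligible at $j$ when $\omega_j\ge c_j(U)$, where $c_j(U)\in(0,1]$. She receives the first listed school at which she is eligible. The cutoffs are \emph{monotone} if each $c_j(U)$ is nondecreasing in $U$. Moving a school up her list then never hurts a student's eligibility there.

\begin{proposition}\label{prop:mon}
A rule with monotone cutoffs is strategy-proof if and only if $c_j(U)=e^{-h(j\mid U)}$ for a polymatroid $h$ on $S$. Its menu is then $1-e^{-h}$.
\end{proposition}

\begin{example}
Let the cutoff at school $j$, when it is ranked $r$th, be $c_j\beta_r\in(0,1]$, with $c_j>0$ and $\beta_r$ increasing in $r$. This is a Taiwan-style deduction rule applied to lottery numbers. It is strategy-proof, because the probability of being rejected by a set of top-ranked schools does not depend on their order. $\blacksquare$
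\end{example}

A \emph{monotone rule} is a finite lottery, drawn independently for each student, over the rules in Proposition~\ref{prop:mon}. Let $V^{MON}\le V^{SP}$ be the supremum of the payoffs of feasible monotone rules. A feasible monotone rule can be run through student-proposing DA if schools declare ineligible applicants unacceptable, as in Echenique and Pereyra (2026, Proposition~5). Indeed, the eligible students who reach a school never exceed its capacity.

\section{When can the planner's problem be solved locally?}\label{sec:local}

Partition the types into \emph{groups} $t\in T$. Group $t$ has a \emph{choice set} $L_t\subseteq S$ that contains the list of each of its members. Groups are not observed. Any student may submit any list, including one that mixes schools from many choice sets.

The \emph{local problem} is to choose $a\in[0,1]^S$ and a menu $f_t$ on $L_t$ for each group, subject to
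\begin{equation}\label{eq:agree}
f_t(\{j\})=a_j\qquad\text{for all $t\in T$ and $j\in L_t$.}
\end{equation}
The members of group $t$ receive the lotteries offered by $f_t$, and the resulting assignment must be feasible. Let $V^{LOC}$ be the largest payoff. The number $a_j$ is the probability of admission to $j$ for a student who ranks it first. If choice sets have at most $K$ schools, this is a linear program in at most $n+2^K|T|$ variables.

A \emph{cycle through $r\ge2$ groups} consists of distinct groups $t_1,\dots,t_r$ and distinct schools $j_1,\dots,j_r$ with $j_k\in L_{t_k}\cap L_{t_{k+1}}$, where $t_{r+1}=t_1$.

\begin{theorem}\label{thm:local}
Let $g\ge4$ be an integer. Suppose that, after groups of total mass $\theta$ are removed, there is no cycle through $g$ or fewer groups. Then for every feasible solution of the local problem there is a feasible strategy-proof rule whose shortfall from it is at most $2\psi(\theta+4/g)$. In particular,
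\[
V^{LOC}-2\psi(\theta+4/g)\le V^{SP}\le V^{LOC}.
\]
\end{theorem}

The approximation concerns only the assignment. The rule is exactly feasible, and it is exactly strategy-proof for all lists, including those of the removed groups. Some hypothesis on cycles is needed. Two groups with lists $j\succ j'$ and $j'\succ j$ must be matched with the same probability, which \eqref{eq:agree} does not require.

The hypothesis holds when choice sets are drawn at random.

\begin{corollary}\label{cor:random}
Fix constants $C_1,C_2$. Suppose that there are between $n$ and $C_1n$ groups of equal mass. Suppose also that their choice sets are independent, and that each contains any given pair of schools with probability at most $C_2/n^2$. With probability tending to one as $n\to\infty$,
\[
V^{LOC}-V^{SP}=O(\ln\ln n/\ln n),
\]
uniformly over capacities, payoffs, and preferences within groups.
\end{corollary}

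When each type is its own group, with $L_i$ equal to its list, the local problem takes an explicit form.

\begin{proposition}\label{prop:chain}
Fix a list $\ell$ and nonnegative numbers $p(j)$ and $a_j$ for $j\in\ell$. There is a polymatroid $f$ on $\ell$ with $f(\{j\})=a_j$ and $f(j\mid U_\ell(j))=p(j)$ for all $j\in\ell$ if and only if
\begin{equation}\label{eq:top}
p(j)\le a_j\le p\bigl(U_\ell(j)\cup\{j\}\bigr)\qquad\text{for all }j\in\ell .
\end{equation}
\end{proposition}

The planner then maximizes $V(p)$ over feasible assignments and over $a$, subject to \eqref{eq:top} for each type. The first inequality says that listing $j$ first gives the best chance of $j$. The second says that moving $j$ to the top does not raise the chance of getting $j$ or better. By Theorem~\ref{thm:local}, all other incentive constraints can be met at a negligible cost.

If no single school carries much probability, the planner can also ignore \eqref{eq:agree}. No condition on cycles is needed for this.

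\begin{theorem}\label{thm:free}
Suppose that the choice sets of any two groups share at most $d\ge1$ schools. Let $p$ be a feasible assignment generated by a separate menu $f_t$ for each group, with $f_t(\{j\})\le\delta$ for all $t$ and $j\in L_t$. Then there is a feasible strategy-proof rule whose shortfall from $p$ is at most $2\psi(\sqrt{8\delta d})$.
\end{theorem}

Take each type to be a group and each $f_t$ to be additive. The theorem then says that, if two lists never share more than $d$ schools, \emph{every} feasible assignment with probabilities much smaller than $1/d$ is close to a strategy-proof one.

Both theorems rest on the following exact extension result.

\begin{lemma}\label{lem:glue}
Let $(f_t)_{t\in T}$ be menus on sets $(L_t)_{t\in T}$ that satisfy \eqref{eq:agree}. Let $\gamma\in(0,1]$, and let $g\ge2/\gamma$ and $w\ge0$ be integers. Suppose that:
\begin{enumerate}
\item[(a)] any at most $g$ groups can be ordered, starting with any prescribed one, so that each choice set shares at most $w$ schools with the union of its predecessors;
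\item[(b)] if $A\subseteq L_t$ and $f_t(A)<a(A)$, then $f_t(A)\ge a(O)+\gamma$ for all $O\subseteq A$ with $|O|\le w$.
\end{enumerate}
Then there is a menu $f$ on $S$ such that $f(A)=f_t(A)$ for all $t$ and all $A\subseteq L_t$.
\end{lemma}

The idea is to start from the additive function $a$ and subtract each group's deficit $a-f_t$. Condition (b) makes every additional group with a deficit add at least $\gamma$ to the value of a set. A set that draws on more than $1/\gamma$ groups would have value above one. Since probabilities are capped at one, conflicts that involve many groups never matter.

\section{The value of endogenous priorities}\label{sec:value}

We now compare strategy-proof rules with the best exogenous priorities.

\begin{theorem}\label{thm:value}
Let $V\in(0,1)$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] In every economy with aligned payoffs,
\[
V^{STB}\ge\tfrac12(V^{FB})^2\ge\tfrac12(V^{SP})^2 .
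\]
For some $K$, there is an economy in which the planner counts top-$K$ assignments and
\[
V^{MON}\ge V-\epsilon,\qquad V^{EX}\le\tfrac12V^2+\epsilon .
\]
\item[(ii)] In every economy in which the planner counts first choices,
\[
V^{STB}\ge\tfrac5{12}(V^{SP})^{3/2}.
\]
There is such an economy in which
\[
V^{MON}\ge V-\epsilon,\qquad V^{EX}\le 2V^{3/2}+\epsilon .
\]
\end{enumerate}
Both economies can be chosen with positive capacities and with all schools acceptable to all students.
\end{theorem}

Letting $V\to1$ in (i) shows that the supremum of $V^{SP}-V^{EX}$ over aligned payoffs is $1/2$. Letting $V\to0$ in (ii) shows that exogenous priorities do not secure any fixed fraction of the first choices that strategy-proofness allows.

The examples are built from simpler economies. A \emph{refinement} of an economy splits each school into $R$ copies of equal capacity, and each type into subtypes of equal mass. A subtype replaces each school on the original list by one of its copies. Ranks and payoffs are inherited, so every assignment of the original economy induces an assignment of the refinement.

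\begin{proposition}\label{prop:refine}
Consider an economy $\mathcal E$ and numbers $b_j,\lambda_i(j)\ge0$ such that
\begin{equation}\label{eq:hazard}
\lambda_i(j)\le b_j\le\lambda_i\bigl(U_i(j)\cup\{j\}\bigr)\qquad\text{for all $i$ and $j\in\ell_i$.}
\end{equation}
Suppose that the assignment $p_i(j)=e^{-\lambda_i(U_i(j))}(1-e^{-\lambda_i(j)})$ is feasible. For every $\epsilon>0$ there is a refinement $\mathcal E'$ with two properties. Some feasible monotone rule has shortfall at most $\epsilon$ from the assignment induced by $p$, and $V^{EX}(\mathcal E')\le V^{EX}(\mathcal E)+\epsilon$.
\end{proposition}

\textit{Proof sketch.} Let subtypes choose their copies at random, and let their number be a large multiple of $R$. There are few short cycles, so a strategy-proof rule can treat the original types differently. There are also so many subtypes that no budget set can tell the original types apart. The complete proof is in Appendix~\ref{app:refine}.

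\section{Implementation}\label{sec:impl}

Our constructions may overfill schools slightly. The next lemma repairs this by closing a random set of schools to each student.

\begin{lemma}\label{lem:ration}
Let a menu $f$ have assignment $p$, enrollments $y$, and excess $\epsilon=\sum_j(y_j-q_j)_+$. There is a random set $Z\subseteq S$ such that the menu $U\mapsto\E f(U\setminus Z)$ is feasible and has shortfall at most $\psi(\epsilon)$ from $p$.
\end{lemma}

This operation preserves the class of exogenous menus and the class of monotone rules. Its proof also carries our results to finite markets.

In the \emph{$N$-student market}, types are drawn independently from $\eta$ and school $j$ has $\lfloor Nq_j\rfloor$ seats. A mechanism maps reported lists to a lottery over matchings that respect capacities and use only listed schools. It is strategy-proof if each student faces a strategy-proof rule, whatever the others report.

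\begin{proposition}\label{prop:finite}
In the $N$-student market, the largest expected payoff per student of a strategy-proof mechanism lies between $V^{SP}-\psi(n/N+\sqrt{n/N})$ and $V^{SP}$. Every lottery over deterministic strategy-proof mechanisms has expected payoff per student at most $V^{EX}$.
\end{proposition}

The gaps in Theorem~\ref{thm:value} therefore persist in large finite markets. They hold against DA, top trading cycles, and serial dictatorship under any exogenous priorities.

\section{Concluding Remarks}\label{sec:concl}

Priorities that reward highly ranked schools are compatible with strategy-proofness, and in the worst case they recover the entire loss of DA. When choice sets have few short cycles, the optimal design is governed by one first-choice admission probability per school.

The results have limits. Our rules use the distribution of lists, and they require that students report before learning their lottery numbers. Theorem~\ref{thm:value} is a worst-case statement and does not estimate the gain in an actual district, where choice sets may overlap heavily. We have not determined whether the rate in Theorem~\ref{thm:local} is optimal, or the exact constant in Theorem~\ref{thm:value}(ii).

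\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Ashlagi, I., and P. Shi (2016): ``Optimal Allocation without Money: An Engineering Approach,'' \textit{Management Science}, 62.

Ayoade, N., and S. P\'apai (2023): ``School Choice with Preference Rank Classes,'' \textit{Games and Economic Behavior}, 137.

Azevedo, E. M., and J. D. Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \textit{Journal of Political Economy}, 124.

Balcan, M.-F., and N. J. A. Harvey (2011): ``Learning Submodular Functions,'' \textit{STOC}. Full version: arXiv:1008.2159.

Bhalgat, A., D. Chakrabarty, and S. Khanna (2011): ``Social Welfare in One-Sided Matching Markets without Money,'' \textit{APPROX}.

Dur, U., P. A. Pathak, F. Song, and T. S\"onmez (2022): ``Deduction Dilemmas: The Taiwan Assignment Mechanism,'' \textit{American Economic Journal: Microeconomics}, 14.

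Echenique, F., and J. S. Pereyra (2026): ``Optimal Incentive-Compatible Assignments with Endogenous School Priorities,'' arXiv:2610.28582.

Eguchi, M. (2026): ``The Limits of Rank-Dependent Priorities in School Choice,'' arXiv:2609.39425.

Erd\H{o}s, P. (1959): ``Graph Theory and Probability,'' \textit{Canadian Journal of Mathematics}, 11.

Gibbard, A. (1977): ``Manipulation of Schemes That Mix Voting with Chance,'' \textit{Econometrica}, 45.

Immorlica, N., and M. Mahdian (2005): ``Marriage, Honesty, and Stability,'' \textit{SODA}.

Liu, Q., and M. Pycia (2016): ``Ordinal Efficiency, Fairness, and Incentives in Large Markets,'' working paper.

Lov\'asz, L. (2023): ``Submodular Setfunctions on Sigma-Algebras,'' arXiv:2302.04704.

Pycia, M., and M. U. \"Unver (2015): ``Decomposing Random Mechanisms,'' \textit{Journal of Mathematical Economics}, 61.

Shi, P. (2022): ``Optimal Priority-Based Allocation Mechanisms,'' \textit{Management Science}, 68.
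\par}

\appendix
\section{Appendix}

\subsection{Proofs of Lemma~\ref{lem:menu} and Proposition~\ref{prop:mon}}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
Given a strategy-proof rule, put $f(U)=\max_\ell p_\ell(U)$. This function is nondecreasing, takes values in $[0,1]$, and vanishes at $\emptyset$. It equals $p_\ell(U)$ whenever $U$ is an initial segment of $\ell$, which gives \eqref{eq:greedy}. Given $U$ and $U'$, choose $\ell$ with both $U\cap U'$ and $U\cup U'$ as initial segments. Then
\[
f(U\cap U')+f(U\cup U')=p_\ell(U)+p_\ell(U')\le f(U)+f(U').
\]
Conversely, let $f$ be a menu. For every list $\ell'$ and set $U$,
\[
p_{\ell'}(U)\le\sum_{j\in U\cap\ell'}f\bigl(j\mid U_{\ell'}(j)\cap U\bigr)=f(U\cap\ell')\le f(U),
\]
and a list with initial segment $U$ attains $f(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mon}]
Suppose that the rule is strategy-proof, with menu $f$. Then $1-f(U)$ is the product of the cutoffs along any ordering of $U$, so it is positive. The function $h=-\ln(1-f)$ has $h(j\mid U)=-\ln c_j(U)$, which is nonnegative and nonincreasing in $U$. So $h$ is a polymatroid.

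Conversely, given $h$, the probability of rejection from an initial segment $U$ is $e^{-h(U)}$. Hence \eqref{eq:greedy} holds for $f=1-e^{-h}$. This $f$ is a menu because $f(j\mid U)=e^{-h(U)}(1-e^{-h(j\mid U)})$ is nonnegative and nonincreasing in $U$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:ration} and Proposition~\ref{prop:finite}}

\begin{proof}[Proof of Lemma~\ref{lem:ration}]
For $Z\subseteq S$, let $f^Z(U)=f(U\setminus Z)$, and let $y^Z$ be its enrollments. The menu $f^Z$ never assigns a school in $Z$. By submodularity, it gives each type each school outside $Z$ with at least the probability that $f$ does. Its shortfall from $p$ is therefore $y(Z)$. By monotonicity, $y^Z(S)\le y(S)$. It follows that
\begin{equation}\label{eq:closed}
y^{Z'}(Z)\le y(S)-y(S\setminus Z)=y(Z)\qquad\text{whenever }Z'\subseteq Z .
\end{equation}

In the $N$-student market, process the students in a fixed order. Let $Z_k$ be the set of schools that are full when student $k$ arrives, and draw her school from the menu $f^{Z_k}$. The number of seats taken at $j$ by the first $k$ students is
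\[
\sum_{m\le k}y_j^{Z_m}+X_j(k),
\]
where $X_j$ is a martingale with $X_j(0)=0$ and $\E X_j(k)^2\le\sum_{m\le k}\E y_j^{Z_m}$. By Cauchy--Schwarz, $\sum_j\E|X_j(k)|\le\sqrt{nN}$.

For $0\le k<N$, count the seats taken in $Z=Z_{k+1}$ and use \eqref{eq:closed}:
\[
Ny(Z)-N\epsilon-n\le\sum_{j\in Z}\lfloor Nq_j\rfloor\le k\,y(Z)+\sum_j|X_j(k)| .
\]
Put $\epsilon_N=\epsilon+n/N+\sqrt{n/N}$. Then $\E y(Z_{k+1})\le\min\{1,N\epsilon_N/(N-k)\}$, so
\begin{equation}\label{eq:avg}
\frac1N\sum_{k=1}^N\E y(Z_k)\le\psi(\epsilon_N).
\end{equation}

Let $\nu_N$ be the law of $Z_k$ when $k$ is uniform on $\{1,\dots,N\}$. The mechanism respects capacities, so $\E_{\nu_N}y^Z\le q$. Any limit point of $\nu_N$ as $N\to\infty$ satisfies $\E y^Z\le q$ and $\E y(Z)\le\psi(\epsilon)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Apply the sequential mechanism above to an optimal menu, for which $\epsilon=0$. It is strategy-proof because $Z_k$ does not depend on student $k$'s report. The lower bound follows from \eqref{eq:avg}.

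In any strategy-proof mechanism, each student faces a menu determined by the others' reports, and hence independent of her own type. Average these menus over students and over the others' types. The result is a menu whose enrollments and payoff are the mechanism's expected enrollments and payoff per student. It is feasible, so its payoff is at most $V^{SP}$.

If the mechanism is deterministic, each of the menus takes values in $\{0,1\}$. Such a menu equals $\mathbf 1\{U\cap B\ne\emptyset\}$ for $B=\{j:f(\{j\})=1\}$. The average is therefore exogenous, and the payoff is at most $V^{EX}$. The same bound holds for lotteries over such mechanisms.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:glue}}

\begin{proof}
For $A\subseteq L_t$, define the deficit $e_t(A)=a(A)-f_t(A)$. It is supermodular and vanishes at $\emptyset$. It is nondecreasing because $f_t(j\mid A)\le a_j$.

A \emph{state} $\sigma$ consists of a set $W\subseteq S$ and sets $A_t\subseteq W\cap L_t$, one for each group. Its value and its set of active groups are
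\[
\val(\sigma)=a(W)-\sum_te_t(A_t),\qquad J(\sigma)=\{t:e_t(A_t)>0\}.
\]
Coordinatewise unions and intersections of states are states. Since $a$ is additive and each $e_t$ is supermodular,
\begin{equation}\label{eq:lattice}
\val(\sigma\vee\sigma')+\val(\sigma\wedge\sigma')\le\val(\sigma)+\val(\sigma').
\end{equation}

\paragraph{First Step.} We bound values from below. Take a family of at most $g$ groups that contains $J(\sigma)$, and order it as $t_1,t_2,\dots$ according to (a). Let $O_k=A_{t_k}\cap\bigcup_{m<k}A_{t_m}$, so that $O_1=\emptyset$ and $|O_k|\le w$. The sets $A_{t_k}\setminus O_k$ are disjoint subsets of $W$. Hence
\[
\val(\sigma)\ge\sum_k\bigl[f_{t_k}(A_{t_k})-a(O_k)\bigr],
\]
and by (b) the term of each active group is at least $\gamma$. Taking the family to be $J(\sigma)$ gives
\begin{equation}\label{eq:low1}
\val(\sigma)\ge\gamma|J(\sigma)|\qquad\text{if }|J(\sigma)|\le g .
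\end{equation}
Next let $U\subseteq W\cap L_t$. Replacing $A_t$ by $A_t\cup U$ does not raise the value. Using the family $J(\sigma)\cup\{t\}$, with $t$ first, gives
\begin{equation}\label{eq:low2}
\val(\sigma)\ge f_t(U)\qquad\text{if }|J(\sigma)|\le g-1 .
\end{equation}

\paragraph{Second Step.} Let $M=\lfloor1/\gamma\rfloor$, so that $M+1\le2M\le g$. Define
\[
f(U)=\min\Bigl\{1,\ \min\{\val(\sigma):W\supseteq U,\ |J(\sigma)|\le M\}\Bigr\}.
\]
This function is nondecreasing. By \eqref{eq:low1} it is nonnegative, and the empty state gives $f(\emptyset)=0$. If $U\subseteq L_t$, then $f(U)\ge f_t(U)$ by \eqref{eq:low2}. Equality is attained by the state with $W=A_t=U$ and all other sets empty.

\paragraph{Final Step.} It remains to show that $f(U\cup U')+f(U\cap U')\le f(U)+f(U')$. If $f(U)=1$, this follows from $f(U\cup U')\le1$ and $f(U\cap U')\le f(U')$. The case $f(U')=1$ is symmetric.

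Otherwise, let $\sigma$ and $\sigma'$ be minimizing states for $U$ and $U'$. In each of them we may take $A_t=\emptyset$ for every inactive group. Then $\sigma\wedge\sigma'$ has at most $M$ active groups, so $f(U\cap U')\le\val(\sigma\wedge\sigma')$. The state $\sigma\vee\sigma'$ has at most $2M\le g$ active groups. If it has at most $M$, then $f(U\cup U')\le\val(\sigma\vee\sigma')$ by definition. If it has more, then \eqref{eq:low1} gives
\[
\val(\sigma\vee\sigma')\ge\gamma(M+1)>1\ge f(U\cup U').
\]
In both cases \eqref{eq:lattice} completes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:local} and Corollary~\ref{cor:random}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The restrictions of a menu on $S$ to the choice sets satisfy \eqref{eq:agree}. Hence $V^{SP}\le V^{LOC}$.

For the other direction, let $(a,(f_t))$ be a feasible local solution with assignment $p$. Put $\gamma=2/g\le1/2$. For each retained group, define the menu
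\begin{equation}\label{eq:perturb}
f'_t(A)=(1-2\gamma)f_t(A)+\gamma\min\{|A|,2\}.
\end{equation}
Its singleton values are $a'_j=(1-2\gamma)a_j+\gamma$. We check the hypotheses of Lemma~\ref{lem:glue} with $w=1$.

Any at most $g$ retained groups form a forest in the incidence graph between groups and schools. Root each component at a group, starting with the prescribed one, and list the groups in breadth-first order. A group then shares only its parent school, if it has one, with earlier groups. This gives (a). If $f'_t(A)<a'(A)$, then $|A|\ge2$. Thus $f'_t(A)\ge(1-2\gamma)a_j+2\gamma=a'_j+\gamma$ for every $j\in A$, which gives (b).

Let $f$ be the resulting menu on $S$, with assignment $p'$. For a retained type, $p'_i$ equals $(1-2\gamma)p_i$ plus a nonnegative vector of mass at most $2\gamma$. Therefore both $\Delta(p,p')$ and $\Delta(p',p)$ are at most $\beta=\theta+2\gamma$. Since $p$ is feasible, the excess of $p'$ is at most $\beta$. Lemma~\ref{lem:ration} gives a feasible menu whose shortfall from $p$ is at most $\min\{1,\beta+\psi(\beta)\}\le2\psi(\beta)$.
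\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
A cycle through $r$ groups requires each of them to contain a specified pair of schools. The expected number of such cycles is thus at most
\begin{equation}\label{eq:cycles}
|T|^r\,n^r\,(C_2/n^2)^r\le(C_1C_2)^r .
\end{equation}
Let $\rho=\max\{2,C_1C_2\}$ and $g=\lfloor\ln n/(2\ln\rho)\rfloor$. The expected number of cycles through at most $g$ groups is at most $2\rho^g\le2\sqrt n$. With probability at least $1-2n^{-1/4}$, there are at most $n^{3/4}$ of them. Remove one group from each, and apply Theorem~\ref{thm:local} with $\theta\le n^{-1/4}$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:chain} and Theorem~\ref{thm:free}}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Necessity follows from submodularity and monotonicity. For sufficiency, let $P_r$ be the set of the first $r$ schools of $\ell$, and put
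\[
f(A)=\min_{0\le r\le|\ell|}\bigl[p(P_r)+a(A\setminus P_r)\bigr].
\]
This function is nondecreasing and vanishes at $\emptyset$. For $r\le r'$, a school-by-school comparison gives
\[
a(A\setminus P_r)+a(A'\setminus P_{r'})\ge a((A\cap A')\setminus P_r)+a((A\cup A')\setminus P_{r'}),
\]
so $f$ is submodular. The first inequality in \eqref{eq:top} gives $f(P_r)=p(P_r)$. The second gives $f(\{j\})=a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Put $\gamma=\sqrt{2\delta d}$. We may assume $0<\gamma<1/2$, since the claim is otherwise trivial. Define
\[
f'_t(A)=\min\{\delta|A|,\ 2\gamma+(1-2\gamma)f_t(A)\}=\delta|A|-\phi_t(A)_+ ,
\]
where $\phi_t(A)=\delta|A|-2\gamma-(1-2\gamma)f_t(A)$. The function $\phi_t$ is nondecreasing and supermodular. Hence so is $(\phi_t)_+$, and its increments are at most those of $\phi_t$. It follows that $f'_t$ is a menu with
\[
f'_t(j\mid A)\ge(1-2\gamma)f_t(j\mid A),\qquad f'_t(A)\le2\gamma+(1-2\gamma)f_t(A).
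\]
All of its singleton values equal $\delta$, because $\delta\le2\gamma$.

Let $g=\lceil2/\gamma\rceil$ and $w=(g-1)d$. Condition (a) of Lemma~\ref{lem:glue} holds for every ordering. If $f'_t(A)<\delta|A|$, then $f'_t(A)\ge2\gamma\ge\delta w+\gamma$, since $\delta w\le2\delta d/\gamma=\gamma$. So (b) holds.

Under the glued menu, each type receives $(1-2\gamma)p_i$ plus a nonnegative vector of mass at most $2\gamma$. Apply Lemma~\ref{lem:ration} as in the proof of Theorem~\ref{thm:local}, with $\beta=2\gamma=\sqrt{8\delta d}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:refine}}\label{app:refine}

\begin{proof}
Fix $\xi>0$, and let $H=\max\{1,\max_i\lambda_i(\ell_i)\}$. Choose an integer $g\ge4$ such that $\gamma=2/g$ satisfies $4\gamma Hn\le\xi$. Choose an integer $\mu$ with $2\mu^{-1/2}\le\xi$ and $2\mu\xi^2>n\ln2$.

Split each school into $R$ copies and each type into $\mu R$ subtypes. Let each subtype select its copies independently and uniformly. Treat each subtype as a group whose choice set is its list.

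\paragraph{First Step.} For large $R$, some realization has the following three properties.

\emph{(1) Removing subtypes of mass at most $\xi$ leaves no cycle through $g$ or fewer groups.} A subtype lists a given pair of copies with probability at most $R^{-2}$. As in \eqref{eq:cycles}, the expected number of cycles through $r$ groups is at most $(|I|\mu n)^r$, which does not depend on $R$. Each subtype has mass at most $1/(\mu R)$, so (1) holds with probability tending to one.

\emph{(2) The assignment induced by $p$ has excess at most $\xi$.} For $j\in\ell_i$, the fraction of subtypes of $i$ that list a given copy of $j$ has mean $1/R$ and standard deviation at most $1/(R\sqrt\mu)$. The expected excess is therefore at most $\sum_{i,j}\eta_ip_i(j)\mu^{-1/2}\le\mu^{-1/2}$. By Markov's inequality, (2) holds with probability at least $1/2$.

\emph{(3) For every set $B$ of copies, every $i$, and every $j$, the fraction of subtypes of $i$ whose choice from $B$ is a copy of $j$ is within $\xi$ of its expectation.} By Hoeffding's inequality and a union bound, (3) fails with probability at most $2^{nR+1}|I|n\,e^{-2\mu R\xi^2}$, which tends to zero.

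\paragraph{Second Step.} We construct the monotone rule. By \eqref{eq:hazard} and Proposition~\ref{prop:chain}, there is a polymatroid $h_i\le H$ on $\ell_i$ with singleton values $b_j$ and increments $\lambda_i(j)$ along the list. The menu $1-e^{-h_i}$ offers type $i$ the lottery $p_i$.

Give each retained subtype of $i$ a copy of the menu $h_i/H$. These menus satisfy \eqref{eq:agree}. Perturb them as in \eqref{eq:perturb}, glue them as in the proof of Theorem~\ref{thm:local}, and multiply the result by $H$. We obtain a polymatroid $h$ on all copies with $|h-h_i|\le2\gamma H$ on the subsets of each retained list.

Under the rule $1-e^{-h}$, the lottery of a retained subtype is within $4\gamma Hn\le\xi$ of its target in $\ell^1$ norm. By (1) and (2), this rule has shortfall at most $2\xi$ and excess at most $3\xi$. Lemma~\ref{lem:ration} gives a feasible monotone rule with shortfall at most $2\xi+\psi(3\xi)$.

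\paragraph{Final Step.} We bound the value of exogenous priorities. Let a random set $B$ of copies define an optimal exogenous menu in $\mathcal E'$. Given $B$, form $\widehat B\subseteq S$ by including each $j$ independently, with probability equal to the fraction of its copies that lie in $B$. The expectation in (3) is exactly the probability that type $i$ chooses $j$ from $\widehat B$.

Thus $\widehat B$ defines an exogenous menu in $\mathcal E$ with excess at most $n\xi$ and payoff at least $V^{EX}(\mathcal E')-n\xi$. By Lemma~\ref{lem:ration},
\[
V^{EX}(\mathcal E')\le V^{EX}(\mathcal E)+n\xi+\psi(n\xi).
\]
Taking $\xi$ small proves both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:value}}

\begin{proof}
We first prove the two guarantees for DA-STB and then construct the economies.

For $\tau<1$, let $E(\tau)=\{j:\tau_j\le\tau\}$. These schools are full under DA-STB, and they admit only students with draws below $\tau$. Hence $q(E(\tau))\le\tau$. Every feasible assignment $p$ therefore satisfies
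\begin{equation}\label{eq:hall}
\sum_i\eta_i\,p_i(E(\tau))\le\tau .
\end{equation}

\paragraph{The guarantee in (i).} Let $p$ be feasible. For $u\in[0,1)$, the set $A_i^u=\{j\in\ell_i:v_i(j)>u\}$ is an initial segment of $\ell_i$. Put $F_u=\sum_i\eta_ip_i(A_i^u)$, so that $V(p)=\int_0^1F_u\,du$.

With draw $\tau$, type $i$ obtains a school in $A_i^u$ unless $A_i^u\subseteq E(\tau)$. By \eqref{eq:hall}, the types for which this inclusion holds contribute at most $\tau$ to $F_u$. The other types thus have mass at least $F_u-\tau$. By Jensen's inequality,
\[
V^{STB}\ge\int_0^1\!\!\int_0^1(F_u-\tau)_+\,d\tau\,du=\int_0^1\frac{F_u^2}2\,du\ge\frac{V(p)^2}2 .
\]

\paragraph{The guarantee in (ii).} Let $f$ be an optimal menu, with assignment $p$ and $a_j=f(\{j\})$. Let $m_j$ be the mass of students who rank $j$ first. Then $V^{SP}=\sum_jm_ja_j$ and $V^{STB}=\sum_jm_j\tau_j$, and feasibility gives $m_ja_j\le q_j$.

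For $\rho\in(0,1)$, define $S_\rho=\{j:a_j>0,\ \tau_j\le\rho a_j\}$. Let $z$ be the DA-STB assignment. Each $j\in S_\rho$ is full under $z$, and $z_i(j)\le\tau_j\le\rho a_j$. Therefore
\begin{equation}\label{eq:flood}
\sum_i\eta_iz_i(j)\Bigl(1-\frac{p_i(j)}{a_j}\Bigr)\ge q_j-\rho\sum_i\eta_ip_i(j)\ge(1-\rho)m_ja_j .
\end{equation}

Suppose that type $i$ receives $j\in S_\rho$ with draw $\tau>0$. Then $U_i(j)\subseteq E(\tau)$ and $\tau<\rho a_j\le\rho$. Since $a_j\le f(U_i(j)\cup\{j\})=p_i(U_i(j))+p_i(j)$,
\[
1-\frac{p_i(j)}{a_j}\le\frac{p_i(E(\tau))}{a_j}\le\frac\rho\tau\,p_i(E(\tau)).
\]
Summing \eqref{eq:flood} over $S_\rho$ and using \eqref{eq:hall} gives
\[
(1-\rho)\sum_{j\in S_\rho}m_ja_j\le\int_0^\rho\frac\rho\tau\,\tau\,d\tau=\rho^2 .
\]
Finally, $\tau_j\ge\int_0^1a_j\mathbf 1\{j\notin S_\rho\}\,d\rho$ for every $j$. As $1-\rho\ge1/2$ for $\rho\le\sqrt{V^{SP}}/2$,
\[
V^{STB}\ge\int_0^{\sqrt{V^{SP}}/2}\bigl(V^{SP}-2\rho^2\bigr)\,d\rho=\tfrac5{12}(V^{SP})^{3/2}.
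\]

\paragraph{The economy in (i).} Fix an integer $m\ge1$ and $\kappa>0$, and put $k=\lceil\kappa^{-2}\rceil$. There is a school $s_0$, there are $mk$ \emph{closed} schools, and there are $m+1$ \emph{tiers} of $k$ schools each. The schools of each tier have a fixed order.

Types $1,\dots,m$ have mass $V/m$, and type $m+1$ has mass $1-V$. Type $i\le m$ lists $s_0$, then $(m-i)k$ closed schools, and then all tiers in order. Type $m+1$ lists $s_0$, then all closed schools, and then all tiers in order. Let $K=1+mk$. The top $K$ schools of type $i\le m$ include exactly tiers $1,\dots,i$, and those of type $m+1$ include no tier.

Put $b_j=0$ at closed schools and $b_j=\kappa$ elsewhere. Let $\lambda_i(j)=\kappa$ at $s_0$ and in tier $i$, and zero elsewhere. Then \eqref{eq:hazard} holds. Set the capacities equal to the enrollments of the associated assignment $p$. The capacity of $s_0$ is then at most $\kappa$, that of each closed school is zero, and that of tier $i$ is at most $\eta_i$. Under $p$, each student is unmatched with probability at most $e^{-1/\kappa}$, and $V(p)\ge V(1-e^{-1/\kappa})$.

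Let $B$ define a feasible exogenous menu. Everyone ranks $s_0$ first, so $\Pr(s_0\in B)\le\kappa$. On the event $s_0\notin B$, almost surely $B$ contains no closed school, since type $m+1$ would take one. All types then choose the same school. For $i\le m$, the capacities of the first $i$ tiers thus give
\[
\Pr(s_0\notin B,\ B\text{ meets tiers }1,\dots,i)\le iV/m .
\]
Consequently,
\[
V^{EX}\le\kappa+\sum_{i=1}^m\frac Vm\cdot\frac{iV}m=\kappa+\frac{m+1}{2m}V^2 .
\]
Take $m$ large and $\kappa$ small, and apply Proposition~\ref{prop:refine}.

\paragraph{The economy in (ii).} With $m$, $\kappa$, and $k$ as before, take schools $s_0$ and $s^*$ and $m$ tiers of $k$ schools. Type $0$ has mass $V$ and lists only $s^*$. Type $i\in\{1,\dots,m\}$ has mass $(1-V)/m$ and lists $s_0$, then tiers $1,\dots,i$ in order, and then $s^*$.

Put $b_{s^*}=\lambda_0(s^*)=\kappa k$, and $b_j=\kappa$ for $j\ne s^*$. For $i\ge1$, let $\lambda_i(j)=\kappa$ at $s_0$ and in tier $i$, and zero elsewhere. Then \eqref{eq:hazard} holds. Again set the capacities equal to the enrollments of $p$. They are at most $(1-V)\kappa$ at $s_0$, at most $(1-V)/m$ in each tier, and at most $V$ at $s^*$. Each student is unmatched with probability at most $e^{-1/\kappa}$, and $V(p)\ge V(1-e^{-1/\kappa})$.

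Let $B$ define a feasible exogenous menu, and put $\alpha=\Pr(s^*\in B)$. As $\Pr(s_0\in B)\le\kappa$, the payoff is at most $V\alpha+\kappa$. If $s_0\notin B$ and $B$ meets tiers $1,\dots,i$, then types $i,\dots,m$ all take seats in those tiers. This event therefore has probability at most $i/(m-i+1)$. So type $i$ takes $s^*$ with probability at least $(\alpha-\frac i{m-i+1})_+-\kappa$. Comparing with an integral,
\[
\frac1m\sum_{i=1}^m\Bigl(\alpha-\frac i{m-i+1}\Bigr)_+\ge\int_0^1\Bigl(\alpha-\frac u{1-u}\Bigr)_+du-\frac1m
=\alpha-\ln(1+\alpha)-\frac1m\ge\frac{\alpha^2}4-\frac1m .
\]
The capacity of $s^*$ then requires
\[
(1-V)\bigl(\alpha^2/4-\kappa-1/m\bigr)\le V(1-\alpha).
\]
If $\alpha\ge V$, this gives $\alpha^2\le4(V+\kappa+1/m)$. The same bound is immediate if $\alpha<V$. Hence
\[
V^{EX}\le2V\sqrt{V+\kappa+1/m}+\kappa .
\]
Take $m$ large and $\kappa$ small, and apply Proposition~\ref{prop:refine}.

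\paragraph{Complete lists and positive capacities.} In both refinements, the monotone rule leaves an arbitrarily small mass unmatched. Append all remaining schools to every list, in any order. They carry zero payoff, since they rank below $K$th in (i) and below first in (ii). The rule's probabilities at the original schools do not change, and its total enrollment rises by at most the unmatched mass. Lemma~\ref{lem:ration} restores feasibility at an arbitrarily small cost. An exogenous menu that is feasible for the longer lists is feasible for the original ones and has the same payoff, so $V^{EX}$ does not rise.

Finally, raise every capacity by a positive amount, with total increase $\beta$. This does not lower $V^{MON}$, and by Lemma~\ref{lem:ration} it raises $V^{EX}$ by at most $\psi(\beta)$. Taking $\beta$ small completes the proof.
\end{proof}

\end{document}
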